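\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of domination]{A short proof of domination for robustly
transitive endomorphisms with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lizana, Potrie, Pujals
and Ranter: a $C^1$ robustly transitive endomorphism of a closed manifold that
has a critical point admits a nontrivial dominated splitting. The splitting is
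built along one dense orbit of the map itself, from products of least rank of
perturbed derivatives. Domination follows from a single summation inequality,
which holds at critical and regular points alike and gives explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $d\geq 1$. An
\textit{endomorphism} is a $C^1$ map $f:M\to M$, and $\mathrm{End}^1(M)$ is the
space of these maps with the $C^1$ topology. A point $x$ is \textit{critical}
if $Df_x$ is not invertible. We call $f$ \textit{transitive} if it has a dense
forward orbit, and \textit{robustly transitive} if all maps in some
neighborhood of $f$ are transitive.

Our aim is to give a simpler proof of the main theorem of \cite{LPPR}.

\begin{thm}[Lizana--Potrie--Pujals--Ranter]\label{thm:main}
If $f\in\mathrm{End}^1(M)$ is robustly transitive and has a critical point,
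then $f$ admits a nontrivial dominated splitting.
\end{thm}

The conclusion has the same meaning as in \cite{LPPR}. An \textit{orbit} is a
sequence $(x_i)_{i\in\mathbb Z}$ with $f(x_i)=x_{i+1}$. We ask for integers
$0<r<d$ and $\ell\geq1$ such that every orbit carries subspaces
$E_i,F_i\subseteq T_{x_i}M$, of dimensions $d-r$ and $r$, with the following
properties for all $i$.
\begin{description}
\item[Invariant splitting] $T_{x_i}M=E_i\oplus F_i$, \
$Df(E_i)\subseteq E_{i+1}$ \ and \ $Df(F_i)=F_{i+1}$.
\item[Domination property] $\|Df^\ell(u)\|\leq\frac12\|Df^\ell(v)\|$ for all
unit vectors $u\in E_i$ and $v\in F_i$.
\end{description}
We will also see that the angle between $E_i$ and $F_i$ is bounded below, that
the splitting varies continuously with the orbit, and that $E$ is a continuous
subbundle of $TM$. The last fact is the source of the topological obstruction
found in \cite{LPPR}.

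We deduce Theorem~\ref{thm:main} from a statement about the derivative of a
single map. Given $\varepsilon>0$, an \textit{$\varepsilon$-product} of length
$n\geq1$, \textit{starting} at $x$ and \textit{ending} at $f^n(x)$, is a
composition $L_{n-1}\cdots L_0$ of linear maps
\[
L_i:T_{f^i(x)}M\to T_{f^{i+1}(x)}M
\qquad\text{with}\qquad \|L_i-Df_{f^i(x)}\|<\varepsilon .
\]
The maps $L_i$ are chosen independently, even if some of the points $f^i(x)$
coincide. Thus, if one $\varepsilon$-product starts where another ends, their
composition is an $\varepsilon$-product.

\begin{thm}\label{thm:linear}
Let $f$ be a transitive endomorphism with a critical point, and let
$\varepsilon>0$ be such that no $\varepsilon$-product is zero. Then $f$ admits
a nontrivial dominated splitting, in which $r=\dim F_i$ is the least rank of an
$\varepsilon$-product. If $K\geq1$ satisfies
$\max_x\|Df_x\|<K\varepsilon$, then one can take $\ell=\lceil 8K^5\rceil$, and
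the sine of the angle between $E_i$ and $F_i$ is at least $1/K$.
\end{thm}

The link between the two theorems is the following dichotomy, which assumes
transitivity only for $f$.

\begin{corollary}\label{cor:dichotomy}
Let $f$ be a transitive endomorphism with a critical point. If $f$ has no
nontrivial dominated splitting, then every neighborhood of $f$ contains a map
$g$ having an iterate that is constant on a nonempty open set.
\end{corollary}

\subsection{A brief history}

For diffeomorphisms, robust transitivity was shown to force domination by
Ma\~n\'e \cite{Mane} on surfaces, by D\'iaz, Pujals and Ures \cite{DPU} in
dimension three, and by Bonatti, D\'iaz and Pujals \cite{BDP} in general. For
local diffeomorphisms the implication fails, as conformal expanding maps of
tori show. Lizana and Ranter \cite{LR} found that it holds again for surface
maps with critical points, where they obtained partial hyperbolicity.
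Theorem~\ref{thm:main} was then proved in \cite{LPPR}, and we know of no other
proof in arbitrary dimension.

A surface version of Corollary~\ref{cor:dichotomy}, for maps whose critical set
has nonempty interior, is the Main Theorem of \cite{LR}. A related dichotomy
for locally constant cocycles of $2\times2$ matrices is due to Duarte,
Dur\~aes, Graxinha and Klein \cite{DDGK}.

\subsection{Comments on the previous approach}

We take three ideas from \cite{LR,LPPR}. First, a vanishing iterate of the
derivative is incompatible with robust transitivity, by Franks' Lemma. Second,
$E$ should be a kernel coming from the future and $F$ an image coming from the
past. Third, once the kernel has the largest dimension that perturbations can
produce, no perturbation can send a nonzero vector of $F$ into $E$.

In \cite{LPPR} these ideas are applied to maps approximating $f$, for which the
largest kernel occurs on an open set. Domination for those maps comes from a
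lemma on products of $2\times2$ matrices, which needs bounds on their inverses.
Securing the bounds takes a case distinction and a separate study of singular
values and cones near the critical set. The splitting is finally transferred to
$f$ through a cone criterion, which has to be established for non-invertible
derivatives.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

By Franks' Lemma, no $\varepsilon$-product vanishes if $\varepsilon$ is small.
Products of the least rank $r$ start at every point of some open set, so they
recur along a dense orbit. Between two occurrences, the image of the first and
the kernel of the second define $F$ and $E$. Minimality of $r$ keeps every
vector that can be reached from $F$ by perturbation at a definite angle from
$E$. Now iterate $v\in F$ and $u\in E$, and at each step add to the first
vector a small multiple of the second. These contributions add up without
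cancellation, so the angle bound controls their sum. This is
inequality~\eqref{eq:sum}, and domination follows from it at once. Compactness
carries the splitting to every orbit.

\subsubsection{What is new}
Two changes account for the simplification.
\begin{itemize}
\item We minimize the rank over perturbations of the derivative along orbits of
$f$. The splitting is then invariant under $Df$ from the start, and neither an
approximating family of maps nor a cone criterion is needed.
\item Inequality~\eqref{eq:sum} uses only an upper bound for $\|Df\|$. It
replaces the matrix lemma, the case distinction and the whole analysis near the
critical set.
\end{itemize}
The principle that, without domination, small shears or rotations can move one
direction towards another goes back to Ma\~n\'e \cite{Mane}; see also
\cite{BV}. Passing from a summation bound to uniform decay is a familiar step
in stability theory, as in Datko's theorem \cite{Datko}. We use no result from
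these papers, and we include a proof of Franks' Lemma.

\subsection{Organization of the paper}
In \S\ref{sec:ds} we record the general facts about dominated splittings. In
\S\ref{sec:main} we derive Corollary~\ref{cor:dichotomy} and
Theorem~\ref{thm:main} from Theorem~\ref{thm:linear}, which is proved in
\S\ref{sec:linear}.

\section{Dominated splittings for endomorphisms}\label{sec:ds}

Fix an endomorphism $f$, integers $0<r<d$ and $\ell\geq1$, and numbers
$\varepsilon>0$ and $K\geq1$. We write domination in a form that survives
limits.

\begin{definition}
A family of subspaces $E_i,F_i\subseteq T_{x_i}M$ along an orbit, or along a
finite segment of one, is an \textit{admissible splitting} if the following
hold for every index $i$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $\dim E_i=d-r$ and $\dim F_i=r$. Unless $i$ is the last index,
$Df(E_i)\subseteq E_{i+1}$ and $Df(F_i)\subseteq F_{i+1}$.
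\item\label{D2} $\|Df(v)\|\geq\varepsilon\|v\|$ and
$\|v\|\leq K\dist(v,E_i)$ for all $v\in F_i$.
\item\label{D3} $\|Df^\ell(u)\|\leq\frac12\|Df^\ell(v)\|$ for all unit vectors
$u\in E_i$ and $v\in F_i$.
\end{enumerate}
\end{definition}

By \ref{D2}, $Df$ is injective on $F_i$, and the sine of the angle between
$E_i$ and $F_i$ is at least $1/K$. With \ref{D1}, this gives $Df(F_i)=F_{i+1}$
and $T_{x_i}M=E_i\oplus F_i$. So $f$ has a nontrivial dominated splitting as
soon as every orbit carries an admissible one.

Conditions \ref{D1}--\ref{D3} are closed under convergence of the points and of
the subspaces. Indeed, $Df$ is continuous, and each unit vector of a limit
subspace is a limit of unit vectors of the approximating subspaces.

\begin{lemma}\label{lem:extension}
Let $D\subseteq M$ be dense. If every finite orbit segment starting in $D$
carries an admissible splitting, then so does every orbit.
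\end{lemma}

\begin{proof}
Let $(x_i)_i$ be an orbit. For each $k\geq1$, choose $y_k\in D$ so close to
$x_{-k}$ that $f^{k+i}(y_k)$ is within $1/k$ of $x_i$ for all $|i|\leq k$. Let
$(E_i^k,F_i^k)_{|i|\leq k}$ be an admissible splitting along these points. The
Grassmann bundles of $M$ are compact, so along a diagonal subsequence $E_i^k$
and $F_i^k$ converge for every $i\in\mathbb Z$. The limits form an admissible
splitting along $(x_i)_i$.
\end{proof}

The next fact is standard (compare \cite[\S2.1]{LPPR}) and is not used in the
proofs of the two theorems. We include it to show that the subspaces they
provide form continuous bundles.

\begin{prop}
Suppose that $f$ is onto and that every orbit carries an admissible splitting.
Then this splitting is unique and depends continuously on the orbit, in the
product topology. Moreover, $E_0$ depends only on $x_0$ and defines a
continuous subbundle of $TM$.
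\end{prop}

\begin{proof}
Iterating \ref{D3}, we get
\begin{equation}\label{eq:iterate}
\frac{\|Df^{n\ell}(u)\|}{\|Df^{n\ell}(v)\|}\leq 2^{-n}\frac{\|u\|}{\|v\|}
\qquad\text{for } u\in E_i,\ v\in F_i\setminus\{0\}.
\end{equation}
Let $(E_i,F_i)$ and $(E'_i,F'_i)$ be admissible along two orbits with the same
point $x_0$. If $E_0\neq E_0'$, pick $u\in E_0\setminus E_0'$ and
$u'\in E_0'\setminus E_0$. Since $u'$ has a nonzero $F_0$-component,
\eqref{eq:iterate} gives $\|Df^{n\ell}(u)\|<\|Df^{n\ell}(u')\|$ for large $n$.
By symmetry the reverse inequality holds too, which is absurd. So $E_0$ is
determined by $x_0$.

Now suppose that the two orbits are equal, so that $E_i=E_i'$ for all $i$. Let
$w\in F_0'\setminus\{0\}$. For each $n$, write $w=Df^{n\ell}(u+v)$ with
$u+v\in F'_{-n\ell}$, $u\in E_{-n\ell}$ and $v\in F_{-n\ell}$. By \ref{D2},
$\|u+v\|\leq K\|v\|$, hence $\|u\|\leq(K+1)\|v\|$. By \eqref{eq:iterate}, the
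$E_0$-component of $w$ is at most $2^{-n}(K+1)$ times as long as its
$F_0$-component. As $n$ is arbitrary, $w\in F_0$. This proves uniqueness.

If a sequence of orbits converges, every limit point of their splittings is
admissible, so it is the splitting of the limit orbit. This proves continuity.
Finally, $(x_i)_i\mapsto x_0$ maps the compact space of orbits continuously
onto $M$. It is therefore a quotient map, and $E_0$ is continuous in $x_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $M$ has no isolated points, a dense forward orbit consists of pairwise
distinct points and visits each nonempty open set infinitely often. In
particular, each of its tails is dense, and a transitive map is onto. The next
lemma lets us move any $\varepsilon$-product onto such an orbit.

\begin{lemma}\label{lem:open}
The set of starting points of the $\varepsilon$-products of a given length and
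a given rank is open.
\end{lemma}

\begin{proof}
Let $L_{n-1}\cdots L_0$ start at $x$. For $y$ near $x$ and $0\leq i\leq n$, let
$\tau_i$ be the parallel transport from $f^i(x)$ to $f^i(y)$ along the shortest
geodesic. Put $L_i'=\tau_{i+1}L_i\tau_i^{-1}$. By continuity,
$\|L_i'-Df_{f^i(y)}\|<\varepsilon$ if $y$ is close enough to $x$. The product
$L'_{n-1}\cdots L'_0=\tau_nL_{n-1}\cdots L_0\tau_0^{-1}$ has the same rank as
the original one.
\end{proof}

\begin{lemma}[Franks' Lemma \cite{Franks}]\label{lem:Franks}
For every neighborhood $\mathcal U$ of $f$ there is $\varepsilon>0$ with the
following property. Given distinct points $x_0,\dots,x_{n-1}$ and linear maps
$L_i:T_{x_i}M\to T_{f(x_i)}M$ with $\|L_i-Df_{x_i}\|<\varepsilon$, some
$g\in\mathcal U$ equals $\exp_{f(x_i)}\circ L_i\circ\exp_{x_i}^{-1}$ near
$x_i$, for each $i$.
\end{lemma}

\begin{proof}
Measure $C^1$ distances through a fixed embedding of $M$ in a Euclidean space.
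Take a smooth $\beta:[0,\infty)\to[0,1]$ that equals $1$ near $0$, is supported
in $[0,1)$ and has $|\beta'|\leq2$. Let
$\phi_i=\exp_{f(x_i)}^{-1}\circ f\circ\exp_{x_i}$. For small $\rho>0$, the
balls $B(x_i,\rho)$ are disjoint, and for $\|v\|\leq\rho$ we have
$\|L_i-(D\phi_i)_v\|<\varepsilon$, hence
$\|L_i(v)-\phi_i(v)\|\leq\varepsilon\rho$. Define $g$ to be $f$ outside these
balls, and inside them replace $\phi_i(v)$ by
\[
\phi_i(v)+\beta(\|v\|/\rho)\,\bigl(L_i(v)-\phi_i(v)\bigr).
\]
The added term has norm at most $\varepsilon\rho$, and its derivative has norm
at most $3\varepsilon$. Exponential charts have derivative the identity at the
origin. So, for $\rho$ small, the $C^1$ distance from $g$ to $f$ is at most
$c\varepsilon$, where $c$ depends only on the metric and the embedding. It
suffices to choose $\varepsilon$ so that $\mathcal U$ contains the closed ball
of radius $c\varepsilon$ about $f$.
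\end{proof}

For the rest of this section we assume Theorem~\ref{thm:linear}.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Let $\mathcal U$ be a neighborhood of $f$, and take $\varepsilon$ from
Lemma~\ref{lem:Franks}. By Theorem~\ref{thm:linear}, some
$\varepsilon$-product $L_{n-1}\cdots L_0$ is zero. By Lemma~\ref{lem:open}, we
may assume that it starts at a point $x$ of a dense forward orbit. The points
$x,\dots,f^{n-1}(x)$ are then distinct, so Lemma~\ref{lem:Franks} gives
$g\in\mathcal U$ such that, near $x$,
\[
g^n=\exp_{f^n(x)}\circ L_{n-1}\cdots L_0\circ\exp_x^{-1}\equiv f^n(x).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $g^n$ takes the constant value $p$ on a nonempty open set. A dense
forward orbit of $g$ would visit that set twice. It would then pass twice
through $p$, and so be finite. Hence $g$ is not transitive, and the theorem
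follows from Corollary~\ref{cor:dichotomy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Let $f,\varepsilon,r,K$ and $\ell$ be as in the statement. We have $r>0$
because no $\varepsilon$-product vanishes, and $r<d$ because $f$ has a critical
point. Call an $\varepsilon$-product \textit{minimal} if its rank is $r$.
Composition cannot increase rank. So a minimal product, composed on either side
with an $\varepsilon$-product, remains minimal.

\subsection{Construction of the splitting}

By Lemma~\ref{lem:open}, there is a nonempty open set $U$ at each point of
which a minimal product starts. Fix a dense forward orbit. It meets $U$, so a
minimal product ends at one of its points. Composing with $Df$, we see that a
minimal product ends at each later point too. These points form a dense set
$D$.

Fix $x_0\in D$ and $n\geq0$, and write $x_i=f^i(x_0)$. By
Lemma~\ref{lem:extension}, it is enough to find an admissible splitting along
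$x_0,\dots,x_n$. Choose $N>n+\ell$ with $x_N\in U$, a minimal product $P$
ending at $x_0$, and a minimal product $Q$ starting at $x_N$. Define
\[
E_i=\ker\bigl(Q\circ Df^{N-i}_{x_i}\bigr)
\quad\text{and}\quad
F_i=\im\bigl(Df^i_{x_0}\circ P\bigr),
\qquad 0\leq i\leq N.
\]
Both products in this formula are minimal, so $\dim E_i=d-r$ and $\dim F_i=r$.
The inclusions in \ref{D1} are immediate.

To prove \ref{D2} and \ref{D3}, let $\mathscr C(x)$ be the set of nonzero
vectors that lie in the image of some minimal product ending at $x$. Note that
$F_i\setminus\{0\}\subseteq\mathscr C(x_i)$.

\begin{lemma}[Invariance]\label{lem:invariance}
The set $\mathscr C(x_i)$ is disjoint from $E_i$ for $0\leq i\leq N$. Moreover,
if $w\in\mathscr C(x)$ and $w'\in T_{f(x)}M$ satisfy
$\|w'-Df(w)\|<\varepsilon\|w\|$, then $w'\in\mathscr C(f(x))$.
\end{lemma}

\begin{proof}
Let $w\neq0$ lie in the image of a minimal product $R$ ending at $x$, and let
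$S$ be any $\varepsilon$-product starting at $x$. Since $SR$ and $R$ both have
rank $r$, the map $S$ is injective on $\im R$. So $S(w)$ is a nonzero vector in
the image of the minimal product $SR$. For the first claim, take $x=x_i$ and
$S=Q\circ Df^{N-i}_{x_i}$. For the second, take
\[
S=Df_x+\frac{\langle\,\cdot\,,w\rangle}{\|w\|^2}\,\bigl(w'-Df(w)\bigr),
\]
which satisfies $\|S-Df_x\|<\varepsilon$ and $S(w)=w'$.
\end{proof}

\begin{lemma}[Uniform angle]\label{lem:angle}
For $0\leq i<N$ and $w\in\mathscr C(x_i)$, we have
\[
\|Df(w)\|\geq\varepsilon\|w\|
\quad\text{and}\quad
\|w\|\leq K\dist(w,E_i).
\]
In particular, \ref{D2} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance}, the open ball of radius $\varepsilon\|w\|$ about
$Df(w)$ misses $E_{i+1}$. Since $Df(E_i)\subseteq E_{i+1}$ and
$\|Df_{x_i}\|<K\varepsilon$, we obtain
\[
\varepsilon\|w\|\leq\dist\bigl(Df(w),E_{i+1}\bigr)
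\leq K\varepsilon\dist(w,E_i).
\]
Both claims follow.
\end{proof}

\subsection{Proof of the domination property}

\begin{lemma}[Uniform domination]
Condition \ref{D3} holds for $0\leq i\leq n$.
\end{lemma}

\begin{proof}
Let $u\in E_i$ and $v\in F_i$ be unit vectors. For $0\leq j\leq\ell$, put
$u_j=Df^j(u)$ and $v_j=Df^j(v)$, and recall that $i+j<N$. If $u_\ell=0$ there
is nothing to prove, so assume that every $u_j$ is nonzero. By
Lemma~\ref{lem:angle}, the numbers $h_j=\dist(v_j,E_{i+j})$ are positive. Set
\[
a_j=\frac{h_j}{\|u_j\|}
\quad\text{and}\quad
w_j=v_j+\frac{a_0+\dots+a_{j-1}}{K}\,u_j ,
\]
so that $w_0=v\in\mathscr C(x_i)$. Since $u_j\in E_{i+j}$, the vector $w_j$ is
also at distance $h_j$ from $E_{i+j}$. Hence, for $j<\ell$,
\[
\|w_{j+1}-Df(w_j)\|=\frac{a_j}{K}\|u_{j+1}\|
<\varepsilon a_j\|u_j\|=\varepsilon h_j\leq\varepsilon\|w_j\|.
\]
By Lemma~\ref{lem:invariance} and induction, $w_j\in\mathscr C(x_{i+j})$ for
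all $j\leq\ell$. Lemma~\ref{lem:angle} now applies to both $v_j$ and $w_j$, and
gives $\|w_j-v_j\|\leq\|w_j\|+\|v_j\|\leq2Kh_j$. In other words,
\begin{equation}\label{eq:sum}
a_0+\dots+a_{j-1}\leq 2K^2a_j,\qquad 1\leq j\leq\ell.
\end{equation}

We use this inequality twice. Lemma~\ref{lem:angle} gives $a_0=h_0\geq1/K$, so
\eqref{eq:sum} shows that $a_j\geq1/(2K^3)$ for all $0\leq j\leq\ell$.
Inserting this bound in \eqref{eq:sum} with $j=\ell$, we conclude that
\[
\frac{\|Df^\ell(v)\|}{\|Df^\ell(u)\|}\geq a_\ell\geq\frac{\ell}{4K^5}\geq2 .
\qedhere
\]
\end{proof}

Thus $(E_i,F_i)_{0\leq i\leq n}$ is admissible, with constants that do not
depend on $x_0$ or $n$. By Lemma~\ref{lem:extension}, every orbit carries an
admissible splitting. This proves Theorem~\ref{thm:linear}. \qed

\end{document}
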